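# Register Minimization for Tree Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to compute the least number of registers needed to realize a given tree transduction. The model is the deterministic multi bottom-up tree transducer, with unrestricted copying and erasing, which is as expressive as the deterministic top-down tree transducer with regular look-ahead. The case of one register settles a basic definability question: it is decidable whether a deterministic top-down tree transducer, with or without look-ahead, is equivalent to a deterministic bottom-up one. The proof adapts the "subobject, then quotient" method of Bianchini and Puppis to a setting without greatest common divisors.

## 1 Introduction

We study how many registers a tree transducer needs. Our transducers read an input tree from the leaves to the root. At each node they hold a control state and a tuple of output terms, built from the tuples held at the children. Terms may be copied and erased, but never inspected or taken apart. These are the deterministic multi bottom-up tree transducers of Fülöp, Kühnemann and Vogler [13]. On words, they are the upward string-to-term transducers of Bianchini and Puppis [5], with no restriction on updates.

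The *register complexity* of a transduction is the least $k$ such that some transducer realizes it with at most $k$ registers per state. The finite control can be arbitrarily large.

Computing this number subsumes two questions on classical models. First, registers correspond to the states of a top-down transducer with regular look-ahead, so we are minimizing the states of such a transducer. Second, transducers with one register are the deterministic bottom-up tree transducers. Deterministic top-down and bottom-up transducers have been known to be incomparable since the 1970s [8]. To our knowledge, it was open whether one can decide if a given top-down transduction is bottom-up deterministic.

**Theorem 1 (summary of Theorems 18–20).** *The register complexity of a given transducer is computable, together with an equivalent transducer that attains it. Moreover, it is decidable whether a deterministic top-down tree transducer with regular look-ahead is equivalent to a deterministic bottom-up tree transducer.*

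Our starting point is the method of [5]. There, one first restricts the register values to the closure of the reachable values under term equations. One then factors out, at each state, the greatest common divisor of all future outputs. For copyless, non-erasing transducers on words, this gives a canonical model that is a quotient of a subobject of every equivalent one.

That model need not have the fewest registers, and [5] shows that greatest common divisors can fail to exist when copying is allowed. We therefore change both steps.

- Equations do not detect every redundancy: the pairs $(a(t),b(t))$ satisfy none, yet have one degree of freedom. We replace equational closure by a stronger condition, *thickness*, expressed by disjoint paths in the graph of subterms.
- We replace greatest common divisors by smallest generating sets. These are not compatible with transitions, but a finite splitting of states repairs this.

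The register complexity is then the largest size of a smallest generating set, over the states of any equivalent thick transducer. Much of the work goes into computing such a transducer.

### 1.1 Related work

Register minimization has been solved for several models on words. Alur and Raghothaman [1] treat additive counters. Daviaud, Reynier and Talbot [7] treat updates that multiply one register by a constant, which for terms means unary output symbols. Benalioua, Lhote and Reynier [4] treat linear updates over a field, where the answer is the dimension of the linear hull of Bell and Smertnig [2, 3]. None of these covers branching output terms. The minimal transducers of [5] optimize the non-constant registers of copyless transducers for a fixed control structure.

For trees, Friese, Seidl and Maneth [12] minimize the states of bottom-up transducers. The closest definability results are two. Maneth, Seidl and Vu [16] decide whether a top-down transducer with look-ahead is equivalent to a linear top-down transducer or to a homomorphism. Both classes have register complexity at most one. Maneth and Seidl [15] decide the converse of our one-register question, for uniform-copying targets.

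We also borrow several techniques. The subquotient view of minimization is developed in [6]. Irreducible components serve as states in [2]. Disjunctions of term equations are propagated backwards in [17]. Our stratification of trees into levels is the one behind Newton iteration [11].

### 1.2 Organization of the paper

Section 2 recalls terms, equations and affine closures. Section 3 introduces rank and thickness, and Section 4 the transducer model. Section 5 characterizes register complexity, and Section 6 makes the characterization effective. Section 7 gives the applications and Section 8 concludes.

## 2 Preliminaries

### 2.1 Terms

Fix a finite ranked output alphabet $\Gamma$ containing a constant, and let $T$ be the set of ground terms. For a tuple $u=(u_1,\dots,u_\alpha)$, we write $t[u]$ for the result of replacing each $x_i$ by $u_i$ in $t$. Other variables are left unchanged. The notation extends to tuples and sets of terms.

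We write $\langle Z\rangle$ for the set of terms built from elements of $Z$ with symbols of $\Gamma$. It contains all ground terms.

A tuple $u$ is *injective on* a set $F$ if $t\mapsto t[u]$ is injective on $F$. It is *injective* if this holds on all terms over $x_1,\dots,x_\alpha$. If $F$ is closed under subterms, a smallest pair violating injectivity has a variable as one member. This has two consequences.

- **(I1)** A tuple is injective iff none of its components is generated by the others.
- **(I2)** If $F$ is closed under subterms, a ground tuple is injective on $F$ as soon as it is injective on the terms of $F$ that use only $x_1,\dots,x_\alpha$.

### 2.2 Equations

An equation $s=t$ is *trivial* if its sides are identical. It is *elementary* if it is non-trivial and $s$ is a variable. By cancelling common root symbols, every non-trivial equation becomes either false or a non-empty conjunction of elementary equations.

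We use the unification theorem [18] in the following form. If a non-trivial equation has a unifier, then it has a most general unifier $\mu$. It eliminates at least one variable, fixes the remaining ones, and satisfies $\eta=\mu[\eta]$ for every unifier $\eta$. Hence descending chains of solution sets in $T^\alpha$ are finite.

A set $X\subseteq T^\alpha$ is *dense* if, for every finite set $F$ of terms, some $c\in X$ is injective on $F$. By (I2), products of dense sets are dense. If finitely many systems of equations cover a dense set, then one of them consists of trivial equations.

### 2.3 Affine closures

Finite unions of affine subspaces of $\mathbb Q^n$ are the closed sets of a Noetherian topology. We call closure in this topology *affine closure*. Affine subspaces are irreducible. Affine maps are continuous and send closed sets to closed sets.

An *affine program* is a finite graph with a space $\mathbb Q^n$ and a closed set of initial vectors at each vertex. Each edge applies an affine map and then adds an arbitrary vector from a given affine subspace.

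**Fact 2 ([3]; see also [14]).** *The affine closure of the vectors reachable at each vertex of an affine program is computable.*

The cited result computes the smallest finite union of linear subspaces containing the orbit of a vector under finitely many rational matrices. Our form follows by homogenizing and taking a direct sum over vertices. Affine subspaces on edges and in initial sets are generated, up to closure, by loops that add basis vectors.

## 3 Rank via disjoint paths

A *path* is a sequence of terms, called its nodes, each an immediate subterm of the previous one. Its length is its number of steps. Paths are *disjoint* if they share no term, so equal subterms count as the same node. Note that $t\in\langle Z\rangle$ iff every path from $t$ to a variable meets $Z$.

The *rank* of a set $V$ of terms over finitely many variables is the least size of a set $Z$ with $V\subseteq\langle Z\rangle$. By Menger's theorem, which holds in infinite graphs when these numbers are finite, it is also the largest number of disjoint paths from $V$ to variables. Substitution cannot increase rank. An $\alpha$-tuple, or a set of size $\alpha$, is *independent* if it has rank $\alpha$.

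A tuple is *$n$-thick* if there are disjoint paths, one from each component, each of which has length $n$ or ends in a variable. A set $X\subseteq T^\alpha$ is *thick* if it contains an $n$-thick tuple for every $n$.

**Lemma 3 (separation).** *Fix paths witnessing that an $\alpha$-tuple $c$ is $(n+h+1)$-thick. Let $t$ be a term over $x_1,\dots,x_\alpha$ of height at most $h$. If $t[c]$ is among the first $n+1$ nodes of the $i$-th path, then $t=x_i$. In particular, $c$ is injective on such terms.*

*Proof.* From $t[c]$ onwards, the path follows a branch of $t$. It cannot stop at a symbol of $\Gamma$ in $t$, because it either ends in a variable or has more than $h$ steps left. So it reaches an occurrence of some $x_j$, and meets $c_j$ there. Disjointness gives $j=i$. Since $c_i$ occurs on its path only as the first node, $t=x_i$. Injectivity follows by considering a smallest violating pair. ∎

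**Lemma 4 (independent tuples).** *Let $U$ be independent.*

1. *$U$ is injective. In a family of disjoint paths from all its components to variables, no non-initial node belongs to $\langle U\rangle$.*
2. *For every set $W$ of terms over $x_1,\dots,x_{|U|}$, we have $\operatorname{rank}W[U]=\operatorname{rank}W$.*
3. *If $V\subseteq\langle U\rangle$, there is an independent $Z\subseteq\langle U\rangle$ with $V\subseteq\langle Z\rangle$ and $|Z|=\operatorname{rank}V$.*

*Proof.* Item 1 is Lemma 3, applied for all $n$ and $h$.

For item 2, take disjoint paths from $W$ to variables, substitute $U$, and prolong them by the paths from $U$. They remain disjoint by item 1.

For item 3, write $V=W[U]$ and let $Z=Z_0[U]$, where $Z_0$ is a smallest generating set of $W$. By item 2, $Z$ is a smallest generating set of $V$, and hence is independent. ∎

**Lemma 5 (thickness vs parameters).**

1. *A thick subset of $T^\alpha$ is not covered by the instances of finitely many tuples of rank less than $\alpha$.*
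2. *For all $\alpha$ and $n$ there is $h$ such that every $\alpha$-tuple that is not $n$-thick has the form $\pi[w]$, where $\pi$ has height at most $h$ and fewer than $\alpha$ variables.*

*Proof.* For item 1, an instance of a given tuple of rank less than $\alpha$ has the form $\pi[w]$, for a fixed $\pi$ with fewer than $\alpha$ variables. Every path from $\pi[w]$ longer than the height of $\pi$ meets $w$. So $\alpha$ such paths cannot be disjoint.

For item 2, let $c$ be the tuple. Call a term a *target* if it is a variable or its distance from the set of components of $c$ is exactly $n$. There are no $\alpha$ disjoint paths from $c$ to targets. By Menger's theorem, a set $Z$ with $|Z|<\alpha$ meets all such paths.

The nodes reachable from $c$ without meeting $Z$ are non-variables at distance less than $n$. Their number has a bound $h$ depending only on $\alpha$, $n$ and $\Gamma$. To obtain $\pi$, replace the topmost occurrences of each element of $Z$ in $c$ by a variable for that element. ∎

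**Example 6.** Thick sets are dense by Lemma 3. The set $\{(a^i(e),a^j(e)):i,j\in\mathbb N\}$ is thick. The set $\{(a(t),b(t)):t\in T\}$ is dense but not thick, since both paths must pass through $t$.

## 4 The transducer model

### 4.1 Machines and transducers

A *machine* over a finite ranked input alphabet $\Sigma$ has finitely many states. Each state $q$ has $\alpha(q)\ge0$ registers. For every $m$-ary letter $\sigma$ and all states $q_1,\dots,q_m$, there is exactly one *transition*
$$\sigma(q_1,\dots,q_m)\xrightarrow{\ \tau\ }q .$$
Its *update* $\tau$ is an $\alpha(q)$-tuple of terms over $m$ disjoint *blocks* of variables, the $i$-th block being the registers of $q_i$.

If inputs $s_1,\dots,s_m$ reach $q_1,\dots,q_m$ with values $c_1,\dots,c_m$, then $\sigma(s_1,\dots,s_m)$ reaches $q$ with value $\tau[c_1,\dots,c_m]$. We write $R_q$ for the set of values reached at $q$, and we always discard unreachable states. A state is *dense* or *thick* if $R_q$ is. A machine is dense or thick if all its states are.

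A *transducer* is a machine with a set of final states and an output term $o_q$ over the registers of each final state $q$. An input reaching a final state $q$ with value $c$ is mapped to $o_q[c]$. Other inputs have no output. Missing transitions can be directed to a sink without registers, so totality of transitions is no restriction.

### 4.2 Morphisms

As in [5], a *morphism* $g:B\to A$ assigns to each state $p$ of $B$ a state $q$ of $A$ and an $\alpha(q)$-tuple $g_p$ of terms over the registers of $p$. We say that $p$ is *above* $q$. For each transition $\sigma(p_1,\dots,p_m)\xrightarrow{\tau'}p$ of $B$, the corresponding states of $A$ must form a $\sigma$-transition whose update $\tau$ satisfies
$$g_p[\tau']=\tau[g_{p_1},\dots,g_{p_m}].$$
Here and below, objects attached to the $i$-th child are written in the $i$-th block of variables.

We then call $B$ a *presentation* of $A$. If an input reaches $p$ with value $c$ in $B$, it reaches $q$ with value $g_p[c]$ in $A$. Morphisms compose. A presentation of a transducer is an equivalent transducer, with output terms $o_q[g_p]$.

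A presentation *keeps* $q$ if exactly one state $p$ is above $q$, and $g_p$ is the identity.

## 5 A criterion for register minimality

### 5.1 Dense presentations

We first refine the closure step of [5] by allowing finite unions of solution sets. For use in Section 6, we also take sizes into account.

Let $|c|$ be the vector of the sizes of the components of $c$. Updates act on these vectors by affine maps. Let $L_q$ be the smallest affine subspace containing $|R_q|$. The state $q$ is *generic* if $R_q$ is not covered by finitely many conditions of the following two kinds:

- a non-trivial equation between terms;
- $|c|\in H$, for a proper affine subspace $H$ of $L_q$.

Generic states are dense.

**Proposition 7 (dense presentations).** *Every machine has a presentation whose states are all generic. It also has a dense presentation that keeps all its dense states.*

*Proof.* For the first claim, call a subset of $T^\alpha$ closed if it is a finite union of solution sets of systems of term equations and affine equations on sizes. For the second claim, allow only term equations.

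Both topologies are Noetherian, since descending chains of solution sets are finite. In both, updates are continuous. Fixing some coordinates of a closed set leaves a closed set, so products of irreducible sets are irreducible.

Take as new states the pairs $(q,X)$, where $X$ is an irreducible component of $R_q$. An update maps a product of components into a single component, which we choose as the target of the transition. The values reached at $(q,X)$ lie in $X$ and include all points of $X$ outside the other components. Hence they form a non-empty irreducible set.

At each new state $p$, repeatedly unify a non-trivial equation that holds for all reached values, until none is left. Let $g_p$ be the resulting substitution, and retain only the registers that were not eliminated. Their reached values form an irreducible set satisfying no non-trivial equation. So $p$ is generic, respectively dense.

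The new update consists of the retained components of $\tau[g_{p_1},\dots,g_{p_m}]$. The morphism equation holds on a product of dense sets, and therefore syntactically. In the second topology, a dense state is neither split nor changed. ∎

### 5.2 Quotients

A family of sets $V_q$ of terms over the registers of each state $q$ is *compatible* if every transition satisfies
$$V_q[\tau]\subseteq\langle V_{q_1}\cup\dots\cup V_{q_m}\rangle .$$
The sets may be infinite. We would like to store at $q$ only a smallest generating set of $V_q$, but such sets cannot be chosen separately at each state.

**Example 8.** The only smallest generating set of $\{h(x,y),h(y,x),h(x,x)\}$ is $\{x,y\}$. After the update $x,y\mapsto z$, the single term $h(z,z)$ generates the set. A predecessor state that stores $h(z,z)$ cannot supply $x$ and $y$.

The remedy is to remember some equalities between registers. The next lemma shows that finitely many suffice.

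**Lemma 9 (templates).** *Let $V$ be a set of terms over $x_1,\dots,x_\alpha$, and let $K\in\mathbb N$. There is a finite set of pairs $(\theta,\zeta)$ of tuples, called templates, with the following properties.*

1. *Each $\zeta$ is independent, has at most $\operatorname{rank}V$ components, and satisfies $V[\theta]\subseteq\langle\zeta\rangle$.*
2. *Suppose that $V[u]\subseteq\langle Z\rangle$, with $Z$ independent and $|Z|\le K$. Then some template and some tuple $\eta$ satisfy $u=\theta[\eta]$ and $\zeta[\eta]\subseteq\langle Z\rangle$.*

*Proof.* Given $u$ and $Z$, we maintain a factorization $u=\theta[\eta]$ and a finite set $U$ of terms over the variables of $\theta$. Each $t\in U$ either satisfies $t[\eta]\in Z$, or is a variable with $t[\eta]\in\langle Z\rangle$. Initially $\theta$ is the identity, $\eta=u$ and $U=\emptyset$. We repeat the following steps until neither applies.

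- If two distinct elements of $U$ have the same image under $\eta$, let $\mu$ be their most general unifier. Replace $\theta$ by $\theta[\mu]$, restrict $\eta$ to the remaining variables, and empty $U$.
- Otherwise, if $V[\theta]\not\subseteq\langle U\rangle$, choose a path from $V[\theta]$ to a variable $y$ that avoids $U$. The choice depends only on $(\theta,U)$. If $\eta$ maps some node of this path into $Z$, add that node to $U$. If not, then $V[u]\subseteq\langle Z\rangle$ forces $y[\eta]\in\langle Z\rangle$, and we add $y$.

The first step occurs at most $\alpha$ times. The second occurs at most $K+\alpha+1$ times in a row. Each pair $(\theta,U)$ has finitely many possible successors, whatever $u$ and $Z$ are. So only finitely many final pairs arise.

We claim that the final $U$ is independent. Fix disjoint paths from all elements of $Z$ to variables. For a non-variable $t\in U$, follow inside $t$ the path that starts at $t[\eta]$, until a variable is reached. These lifted paths are disjoint, because $\eta$ is injective on $U$. None meets a variable $y\in U$, for then $y[\eta]\in\langle Z\rangle$ would be a non-initial node, contrary to Lemma 4(1). Adding paths of length zero for the variables in $U$ proves the claim.

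Finally, Lemma 4(3) gives an independent $\zeta\subseteq\langle U\rangle$ that generates $V[\theta]$ and has size $\operatorname{rank}V[\theta]\le\operatorname{rank}V$. We choose it as a function of $(\theta,U)$. Since $U[\eta]\subseteq\langle Z\rangle$, also $\zeta[\eta]\subseteq\langle Z\rangle$. ∎

**Proposition 10 (quotients).** *Let $(V_q)$ be a compatible family for a machine $B$. There are machines $E$ and $C$ with the same states, and morphisms $\theta:E\to B$ and $\zeta:E\to C$, where $\zeta$ is the identity on states. For every $e$ above $q$:*

- *$\zeta_e$ is independent and has at most $\operatorname{rank}V_q$ components;*
- *$V_q[\theta_e]\subseteq\langle\zeta_e\rangle$.*

*If $V_q$ is the set of all registers of $q$, then only one state $e$ is above $q$, and $\theta_e$ and $\zeta_e$ are identities.*

*Proof.* Let $K$ bound the total number of registers of the children in any transition of $B$. The states above $q$ are the templates $e=(\theta_e,\zeta_e)$ for $V_q$ and $K$. If $V_q$ consists of all registers, we use only the identity template, which satisfies Lemma 9 by itself. In $E$, the registers of $e$ are the variables of $\theta_e$. In $C$, there is one register for each component of $\zeta_e$.

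Consider a transition of $B$ with update $\tau$, and templates $e_1,\dots,e_m$ above its children. Put
$$u=\tau[\theta_{e_1},\dots,\theta_{e_m}],\qquad Z=\zeta_{e_1}\cup\dots\cup\zeta_{e_m}.$$
The set $Z$ is independent because the blocks are disjoint. Compatibility gives $V_q[u]\subseteq\langle Z\rangle$.

Lemma 9 provides a target template $e$ and a tuple $\eta$, which is the update of $E$. It also lets us write $\zeta_e[\eta]=\tau'[\zeta_{e_1},\dots,\zeta_{e_m}]$, and $\tau'$ is the update of $C$. Both morphism equations hold by construction. ∎

### 5.3 Thick presentations

For a state $q$ and a vector $n\in\mathbb N^{\alpha(q)}$, consider the following property.

> $P(q,n)$: for every finite set $F$ of terms, possibly with additional variables, some $c\in R_q$ is injective on $F$ and has disjoint paths of lengths $n_i$ from its components $c_i$ whose non-initial nodes lie outside $F[c]$.

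By (I2), it suffices to check sets $F$ without additional variables. By Lemma 3, $q$ is thick iff $P(q,n)$ holds for all $n$.

**Lemma 11 (prolonging paths).** *Let $F$ be a finite set of terms over disjoint copies of the registers of $q_1,\dots,q_m$, and let $\Pi$ be a family of disjoint paths inside $F$. Assign a number $n_y$ to each variable $y$, and assume that each $q_j$ satisfies $P$ for the numbers of its block. Then there are $c_j\in R_{q_j}$ such that:*

- *substituting $c_1,\dots,c_m$ is injective on $F$;*
- *the image of each path of $\Pi$ ending in a variable $y$ can be prolonged by $n_y$ steps, so that all paths remain disjoint and the new nodes lie outside the image of $F$.*

*Proof.* Apply $P$ to one block at a time. After each application, replace $F$ by its image together with the new nodes. The later substitutions are injective on this set, so they preserve disjointness. ∎

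**Proposition 12 (thick presentations).** *Every machine has a thick presentation.*

*Proof.* Let $A$ be a machine. We construct a presentation that keeps its thick states and replaces each other state $q$ by finitely many states with fewer than $\alpha(q)$ registers. Unless $A$ is thick, this decreases the multiset of register counts. Iterating therefore proves the proposition.

*Symbolic values.* Given an input $s$, remove the topmost subtrees that reach thick states and give them fresh variables as values. Evaluating the rest of $s$ yields a tuple $\varphi_s$.

Let $q$ be a state that is not thick. If some input $s$ reaching $q$ has an $n$-thick $\varphi_s$, then Lemma 11 gives an $n$-thick tuple in $R_q$. This is impossible for large $n$. By Lemma 5(2), there is a single $h$ such that, for all these $q$ and $s$,
$$\varphi_s=\pi[w]\quad\text{for some $\pi$ of height at most $h$ with fewer than $\alpha(q)$ variables.}\tag{1}$$

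*Exposing subterms.* The *top* of a tuple is obtained by replacing each subterm at depth $h$, and each variable occurrence at smaller depth, by its own fresh variable. There are finitely many tops, up to renaming.

Define a presentation $A'$ of $A$ with states $(q,\lambda)$, whose registers are the variables of $\lambda$. In a transition, the target $\lambda$ is the identity if $q$ is thick, and the top of $\tau[\lambda_1,\dots,\lambda_m]$ otherwise. The update $\eta$ is determined by $\lambda[\eta]=\tau[\lambda_1,\dots,\lambda_m]$. Updates never move a subterm closer to the root. So, by induction, the tuple $\lambda$ reached on $s$ is the top of $\varphi_s$.

Suppose $q$ is not thick. Each variable of $\pi$ in (1) occurs at a position that is also a position of $\lambda$. Choose one such position per variable, and let $\psi$ list the subterms of $\lambda$ there. The value of $A'$ on $s$ satisfies the system
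$$\lambda=\pi[\psi].\tag{2}$$
Thus finitely many systems of the form (2) cover $R_{(q,\lambda)}$.

*Closing.* Let $B$ be a dense presentation of $A'$ that keeps its dense states, and let $g:B\to A$ be the composite morphism. It keeps the thick states of $A$. If $p$ is above a state $q$ that is not thick, then by density one of the systems (2) becomes trivial at $p$. Hence $\operatorname{rank}g_p<\alpha(q)$.

*Quotienting.* By the morphism equation, the sets of components of the tuples $g_p$ form a compatible family. Apply Proposition 10 to it. For $e$ above $p$, write $g_p[\theta_e]=g'_e[\zeta_e]$. For corresponding updates $\tau$ of $A$, $\eta$ of $E$ and $\tau'$ of $C$, we have
$$g'_e[\tau'][\zeta_{e_1},\dots,\zeta_{e_m}]=g_p[\theta_e][\eta]=\tau[g'_{e_1},\dots,g'_{e_m}][\zeta_{e_1},\dots,\zeta_{e_m}].$$
The tuple $(\zeta_{e_1},\dots,\zeta_{e_m})$ is independent, hence injective, and can be cancelled. So $g':C\to A$ is a morphism, and $C$ is the required presentation. ∎

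### 5.4 The characterization

The *residual sets* of a transducer are the least sets $V_q$ such that:

- $o_q\in V_q$ for every final state $q$;
- for each transition $\sigma(q_1,\dots,q_m)\xrightarrow{\tau}q$ and each $t\in V_q$, the set $V_{q_i}$ contains every maximal non-ground subterm occurrence of $t[\tau]$ that uses only variables of block $i$.

They form a compatible family and can be enumerated.

**Theorem 13 (register complexity).** *The register complexity of a thick transducer $B$ is $\max_q\operatorname{rank}V_q$, where $(V_q)$ are its residual sets.*

*Proof.* For the upper bound, apply Proposition 10 to the residual sets. If $e$ is above a final state $q$, write $o_q[\theta_e]=o_e[\zeta_e]$. With these output terms, $C$ is equivalent to $B$.

For the lower bound, let $C$ be any equivalent transducer with at most $k$ registers per state. Let $E$ be a dense presentation of the product of $B$ and $C$. It has morphisms $g:E\to B$ and $h:E\to C$. The instances of the tuples $g_e$, for $e$ above $q$, cover $R_q$. By Lemma 5(1), at least one of these tuples is independent.

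We claim that
$$V_q[g_e]\subseteq\langle h_e\rangle\quad\text{for every $e$ above $q$.}\tag{3}$$
We argue by induction on the construction of the residual sets. If $q$ is final, so is the corresponding state of $C$; let $o$ be its output term. Equivalence and density give $o_q[g_e]=o[h_e]$.

Now let $v\in V_{q_i}$ be extracted from $t[\tau]$, with $t\in V_q$, and let $e_i$ be any state above $q_i$. For $j\ne i$, choose $e_j$ above $q_j$ with $g_{e_j}$ independent. In particular, $g_{e_j}$ has no ground component. The induction hypothesis at the target of the resulting transition of $E$, together with the morphism equations, gives
$$t[\tau][g_{e_1},\dots,g_{e_m}]\in\langle h_{e_1}\cup\dots\cup h_{e_m}\rangle .$$
If $v[g_{e_i}]$ is ground, there is nothing to prove. Otherwise, every proper ancestor of its occurrence contains variables of two blocks, and so is not a component of any $h_{e_j}$. Every path from $v[g_{e_i}]$ to a variable must therefore meet $h_{e_i}$. This proves (3).

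Choosing $e$ with $g_e$ independent, Lemma 4(2) gives $\operatorname{rank}V_q=\operatorname{rank}V_q[g_e]\le k$. ∎

## 6 Effectiveness

Presentations of a given machine can be enumerated, since the morphism equations are syntactic. It remains to recognize the dense and thick presentations that we need.

### 6.1 Computing dense presentations

Fact 2 concerns programs without branching. To use it on trees, let $\mathcal T_0=\emptyset$, and let $\mathcal T_{j+1}$ consist of the inputs having a root-to-leaf branch whose side subtrees all belong to $\mathcal T_j$. These sets increase and exhaust all inputs.

Let $X_q^j$ be the affine closure of the size vectors reached at $q$ on $\mathcal T_j$. Fact 2 computes $X^{j+1}$ from $X^j$: the program follows the branch, and side subtrees range over the components of $X^j$. The spaces $L_q$ are also computable, by iterating the transitions on affine hulls until no dimension increases.

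**Lemma 14 (bounded levels).** *If the affine closure of $|R_q|$ is $L_q$ for every $q$, then there is $j$ such that $X_q^j=L_q$ for every $q$.*

*Proof.* Let $d=\max_q\alpha(q)$, and let $D_q$ be the direction space of $L_q$. Consider pairs $(q,M)$, where $M:\mathbb Q^{\alpha(q)}\to\mathbb Q^d$ is linear. The *dimension* of the pair is $\dim M(D_q)$. The pair is *$j$-good* if $M(X_q^j)=M(L_q)$. It is *bad* if it is $j$-good for no $j$.

Among the maps of a fixed dimension $\delta$, being $j$-good means having rank at least $\delta$ on some component of $X_q^j$. This is a Zariski open condition, and these open sets increase with $j$. By Noetherianity, there is $j_0$ such that every pair is bad or $j_0$-good. We also take $j_0$ large enough that $\mathcal T_{j_0}$ contains, for every $q$, a finite set $G_q$ of inputs reaching $q$ whose size vectors affinely span $L_q$.

It suffices to show that no pair is bad, since we can then take $M$ injective. Suppose that $(q,M)$ is a bad pair of least dimension.

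Let $u$ be a node, with state $q_u$, of an input reaching $q$. The size vector at the root depends affinely on the one at $u$. Let $M_u$ be the linear part of this dependence followed by $M$. It depends only on the transitions above $u$, and $M_u(D_{q_u})\subseteq M(D_q)$.

Call $u$ *bad* if it and all its ancestors carry bad pairs. By minimality, a bad node satisfies $M_u(D_{q_u})=M(D_q)$. A *fork* is a node with at least two bad children. We distinguish two cases.

*Case 1: branches contain arbitrarily many forks.* Since $(q,M)$ is bad, $M(X_q^{j_0+1})$ lies in the union of some $n\ge1$ hyperplanes of $M(L_q)$. Let $p$ be the product of their equations, a polynomial of degree $n$ on $M(L_q)$.

Take a branch with $n$ forks, and replace its side subtrees by members of the sets $G$ with the same states. All resulting inputs lie in $\mathcal T_{j_0+1}$. Varying one bad side child at each fork shows that $p$ vanishes on a translate of a sum $Y_1+\dots+Y_n$, where the differences of each $Y_i$ span $M(D_q)$.

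The $n$-th finite difference $\Delta_{d_1}\cdots\Delta_{d_n}p$ is a constant, which is a non-zero multilinear function of $d_1,\dots,d_n\in M(D_q)$. So it is non-zero for some choice of differences $d_i$ of $Y_i$. This contradicts the vanishing of $p$.

*Case 2: every branch contains at most $b$ forks.* Replace the maximal subtrees with non-bad roots by trees of $\mathcal T_{j_0}$ with the same states. By induction on $b$, the result lies in $\mathcal T_{j}$, where $j=j_0+b+1$. By continuity, inserting arbitrary vectors of $X^{j_0}_{q_u}$ at these roots $u$ gives a vector of $X_q^{j}$.

The pairs at these roots are $j_0$-good, so the inserted vectors can be chosen with the original $M_u$-images. Hence $M(|R_q|)\subseteq M(X_q^{j})$. The latter set is closed, so it equals $M(L_q)$, a contradiction. ∎

**Proposition 15 (effective dense presentations).** *A dense presentation of a given machine can be computed.*

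*Proof.* By Proposition 7, it suffices to give a semi-algorithm that accepts exactly the machines whose states are all generic, and to run it on all presentations in parallel.

For a finite set $E$ of elementary equations, let $S(q,E)$ be the affine closure of
$$\{\,|c| : c\in R_q\text{ violates every equation of }E\,\}.$$
All states are generic iff $S(q,E)=L_q$ for all $q$ and $E$.

The case $E=\emptyset$ is semi-decidable by Lemma 14. We next check that no register has constant size on $L_q$. This is necessary, since such a register would take finitely many values. After these two checks, every register has unbounded size on $R_q$.

Call an elementary equation *tight* on an affine space if its two sides have the same size throughout that space. A non-tight equation can hold only over a proper affine subspace. We make two observations.

- Only finitely many equations $x_i=t$ are tight on $L_q$, and they can be listed. Indeed, the size of $t$ is at most that of $c_i$, for any fixed $c\in R_q$.
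- An equation $x=t$ that is tight on $L_{q_1}\times\dots\times L_{q_m}$ involves a single block. Otherwise we could fix the block of $x$ and make $t$ arbitrarily large.

Let $r\ge1$, and assume that $S(q,E)=L_q$ has been verified whenever $|E|<r$. It then also holds for sets of $r$ equations containing a non-tight one, because $L_q$ is irreducible. It remains to compute $S(q,E)$ for the finitely many sets $E$ of $r$ tight equations.

Consider a transition into $q$, and substitute its update $\tau$ in $E$. If some equation becomes trivial, the transition contributes nothing. Otherwise, discard the equations that become false, and choose one elementary conjunct from each of the others. This gives finitely many possible sets $E'$, each of size at most $r$. The value $\tau[c_1,\dots,c_m]$ violates all of $E$ iff $(c_1,\dots,c_m)$ violates all of some $E'$.

For a fixed $E'$, the affine closure of the size vectors of these tuples $(c_1,\dots,c_m)$ is as follows.

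- If $E'$ consists of $r$ tight equations in one block $i$, it is $L_{q_1}\times\dots\times S(q_i,E')\times\dots\times L_{q_m}$.
- Otherwise it is $L_{q_1}\times\dots\times L_{q_m}$. Indeed, each block has fewer than $r$ tight equations, so the assumption applies to them. The non-tight equations remove only points in proper affine subspaces.

Build an affine program with vertices $(q,E)$. The first case gives its edges, and the second gives its initial sets, in both cases through the size map of $\tau$. The sets $S(q,E)$ contain these initial sets and are preserved by the edges. Conversely, induction on inputs shows that every size vector in the definition of $S(q,E)$ is reachable in the program. So Fact 2 computes $S(q,E)$, and we compare it with $L_q$.

Once $r$ exceeds the number of tight equations at every state, no further check is needed. ∎

### 6.2 Recognizing thick machines

Fix a state $q$ and a non-empty tuple $S$ of distinct registers of $q$. In an input reaching $q$, we trace $S$ downwards from the root. If the update assigns to the traced registers only variables of a single child, we move to that child and trace those variables. This stops at some node, at the latest at a leaf. We call that node the *origin* of $S$.

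A *link* consists of:

- a transition;
- a tuple $t$ of $|S|$ components of its update, which are not all variables of one child;
- disjoint paths from the components of $t$ to variables.

There are finitely many links. Let $N$ be the set of non-initial nodes of the paths of a link. The link is *viable* for $(q,S)$ if, for every finite set $F$ of terms over the registers of $q$, some input reaches $q$ with a value $c$ such that:

1. the origin of $S$ uses the given transition and assigns $t$ to the traced registers;
2. $c$ is injective on $F$;
3. the values taken by $N$ at the origin lie outside $F[c]$.

**Lemma 16 (viability).** *Viability is decidable.*

*Proof.* Build a machine that reads inputs annotated with the origin and the trace of $S$, and checks the annotation against condition 1. At the origin it stores the values of $N$ in additional registers, and it carries them to the root.

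By Proposition 15, the resulting tuples form a computable finite union of sets $\{(g[z],g'[z]):z\in X\}$ with $X$ dense. Here $g$ describes the registers of $q$, and $g'$ describes the values of $N$.

The link is viable iff, for one of these sets, $g$ is injective and no component of $g'$ belongs to $\langle g\rangle$. Sufficiency follows from density. Conversely, if every set fails this condition, each failure is witnessed by a finite $F$, and the union of these witnesses refutes viability. The condition is decidable by (I1). ∎

**Proposition 17 (thickness test).** *A machine is thick iff every pair $(q,S)$ has a viable link. In particular, thickness is decidable.*

*Proof.* Suppose that the machine is thick. Given $F$, apply $P(q,n)$ with all $n_i$ larger than the heights of the updates. The paths from the registers $S$ lift to disjoint paths in the update at their origin, and these end in variables. This gives a link satisfying conditions 1–3 for $F$. Along an increasing sequence of sets $F$ that exhausts all terms, one link occurs infinitely often, and it is viable.

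Conversely, suppose that viable links exist. We prove $P(q,n)$ for all $q$ by induction on $\sum_i n_i$. For $n=0$ the property is density. This follows from condition 2, and is trivial if $q$ has no registers.

For $n\ne0$, let $S$ consist of the registers with $n_i>0$. Let $F$ be a finite set of terms over the registers of $q$; we may assume that it contains those registers. Take a viable link and an input witnessing it for $F$. Replace the values at the children of the origin by variables, and evaluate the rest of the input. We obtain a tuple $\varphi$ whose $S$-components are $t$.

The tuple $\varphi$ is injective on $F$, and $N\cap F[\varphi]=\emptyset$, since both facts hold for a ground instance. If the path of register $i$ has length $\ell_i$ and ends in $y$, set $n_y=\max(0,n_i-\ell_i)$. Set $n_y=0$ for all other variables.

In each block, these numbers sum to less than $\sum_i n_i$. Indeed, either some $\ell_i$ is positive, or the paths end in at least two blocks. So the induction hypothesis lets us apply Lemma 11 to $F[\varphi]\cup N$ and the paths of the link.

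We obtain reachable values $c_1,\dots,c_m$ for the children of the origin. The value $c=\varphi[c_1,\dots,c_m]$ belongs to $R_q$ and is injective on $F$. Its $S$-components have disjoint paths of the required lengths, with non-initial nodes outside $F[c]$. These paths also avoid the other components of $c$, since $F$ contains all registers. This proves $P(q,n)$. ∎

### 6.3 The minimization result

**Theorem 18 (register minimization).** *Given a transducer, one can compute an equivalent one whose largest number of registers per state is as small as possible.*

*Proof.* By Propositions 12 and 17, a search through presentations finds an equivalent thick transducer $B$.

Equivalence of transducers is decidable: take a dense presentation of their product, and compare finality and output terms at each state.

We now run two enumerations in parallel. The first lists finite subsets of the residual sets of $B$ and computes their ranks, which are lower bounds on the register complexity. The second lists transducers equivalent to $B$, which give upper bounds. The rank of a set is attained on a finite subset. By Theorem 13, the two bounds eventually meet. ∎

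## 7 Applications to top-down and bottom-up transducers

A deterministic top-down transducer with regular look-ahead has rules $q(\sigma(x_1,\dots,x_m))\to t$, where $t$ is a term over calls $q'(x_i)$. Rules are selected by the states that a bottom-up automaton reaches on the subtrees. As in [10], the axiom is a term over calls on the whole input, and may also depend on the look-ahead.

Such a transducer with $k$ states yields one of ours with $k$ registers. Register $q$ stores the translation of the current subtree by state $q$. The control stores the look-ahead state and records which translations are defined. Conversely, $k$ registers can be read as $k$ top-down states, with the control as look-ahead (cf. [13]). Theorem 18 therefore gives the following.

**Theorem 19 (top-down states).** *Given a deterministic top-down tree transducer with regular look-ahead, one can compute an equivalent one with the fewest top-down states, over all choices of look-ahead automaton.*

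Deterministic bottom-up transducers come in two versions. In [12] a final output term is allowed, which is our model with one register. In the classical version [8], a final state must output its register unchanged.

**Theorem 20 (bottom-up definability).** *For either version, it is decidable whether a deterministic top-down tree transducer with regular look-ahead is equivalent to a deterministic bottom-up tree transducer. If so, one can be constructed.*

*Proof.* The first version is covered by Theorem 18. For the second, compute an equivalent thick transducer. We claim that a classical bottom-up transducer exists iff
$$\operatorname{rank}V_q\le1\ \text{ for all }q,\qquad V_q\subseteq\langle o_q\rangle\ \text{ for all final }q.\tag{4}$$

Suppose that a classical transducer $C$ exists. The first condition follows from Theorem 13. In the proof of that theorem, $h_e$ is now the single term $o_q[g_e]$ whenever $q$ is final. So (3) gives $V_q[g_e]\subseteq\langle o_q[g_e]\rangle$. Choosing $g_e$ independent and cancelling it yields the second condition.

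Conversely, assume (4). At a final state $q$, the last step of Lemma 9 can choose $\zeta=o_q[\theta]$ whenever this term is not ground. Indeed, it is independent, lies in $\langle U\rangle$, and generates $V_q[\theta]$. If it is ground, no register is needed, and we add one holding that constant. Other states without registers receive a dummy constant. The resulting transducer is classical.

Failure of (4) is witnessed by a finite subset of a residual set. Success is witnessed by an equivalent classical transducer. Searching for both decides the problem. ∎

Theorem 20 also applies to functional nondeterministic top-down and bottom-up transducers, since these can be converted to deterministic top-down transducers with look-ahead [9]. In particular, it is decidable whether a functional bottom-up tree transducer can be determinized.

## 8 Conclusion

We have shown that register complexity is computable for deterministic multi bottom-up tree transducers. It equals the largest rank of a residual set in any thick presentation. As consequences, we minimize the states of top-down transducers with look-ahead and decide their bottom-up definability. The two-step method of [5] thus remains useful without greatest common divisors, provided that states may be split.

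Our procedure relies on exhaustive search, and we have not established a complexity bound. We also leave open how many control states an optimal transducer may need, and how control states can be traded against registers.
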